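\documentclass[11pt,reqno]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Intrinsic regularity without scaling conditions]
{Intrinsic regularity for nonlocal operators without scaling conditions}
\author{Claude}
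\date{Autonomous unpublished manuscript}

\begin{abstract}
We study generators of jump processes with measurable coefficients whose kernels
are comparable, up to a factor $\kappa$, to a radial L\'evy density. For every
nonincreasing density we prove an intrinsic continuity estimate with constants
that depend only on $\kappa$ and the dimension. No scaling or doubling condition
is imposed, and the orders zero and two are included. For operators of order
zero we show that the critical exponent in the estimate equals $2/(1+\kappa^2)$.
Monotonicity cannot be dropped: in every dimension $d\ge2$ there is a radial
density of positive order for which no scale invariant modulus of continuity
exists.
\end{abstract}

\maketitle

\section{Introduction}

Continuity estimates for equations with measurable coefficients usually rest on
a growth lemma. It says that a nonnegative supersolution which is large on half
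of a ball cannot be small anywhere near the centre. For second order operators
in non-divergence form this goes back to Krylov and Safonov \cite{KS79}. For
operators
\begin{equation}\label{eq:L}
\cL u(x)=\frac12\int_{\R^d}\Delta_hu(x)\,K(x,h)\,dh,\qquad
\Delta_hu(x)=u(x+h)+u(x-h)-2u(x),
\end{equation}
with $K(x,h)\asymp|h|^{-d-\alpha}$, $0<\alpha<2$, it is proved in
\cite{BL02,Sil06,CS09}.

Kassmann and Mimica \cite{KM13} found a version that reaches the order zero.
They consider even kernels with $\sup_x\int(1\wedge|h|^2)K(x,h)\,dh\le K_0$ and
\begin{equation}\label{eq:KMass}
\kappa^{-1}\ell(|h|)|h|^{-d}\le K(x,h)\le\kappa\,\ell(|h|)|h|^{-d}
\qquad(0<|h|\le1),
\end{equation}
where $\ell$ varies regularly at zero with index $-\alpha\in(-2,0]$. Their main
theorem states that bounded harmonic functions in $B_r(x_0)$, $r<\frac12$,
satisfy
\begin{equation}\label{eq:KM}
|u(x)-u(y)|\le c\|u\|_\infty\Big(\frac{L(r)}{L(|x-y|)}\Big)^{\gamma},
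\qquad L(r)=\int_r^1\frac{\ell(s)}{s}\,ds,
\end{equation}
for $x,y\in B_{r/4}(x_0)$ and some unspecified $\gamma\in(0,1)$. In \cite{KM17}
they treat classical solutions with a bounded right-hand side and replace regular
variation by two weaker conditions. The first is the scaling bound
$\ell(\lambda s)\ge c\lambda^{-\beta}\ell(s)$ for $\lambda\ge1$ and some
$\beta<2$. The second says that $s^{-d}\ell(s)$ is comparable to a nonincreasing
function.

In this article we show that the first condition can be removed and that the
second cannot. We also find the best exponent $\gamma$ in the case $\alpha=0$.

We now describe the setting. Let $j\colon(0,\infty)\to[0,\infty)$ be such that
$\nu(dh)=j(|h|)\,dh$ is a nonzero measure with
$\int(1\wedge|h|^2)\,\nu(dh)<\infty$. Put
\[
T(r)=\nu(B_r^c),\qquad V(r)=\frac1{r^2}\int_{B_r}|h|^2\,\nu(dh),\qquad
H(r)=T(r)+V(r).
\]
The function $H$, which goes back to Pruitt \cite{Pru81}, takes over the role of
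$L$. Given $\kappa>1$ and $K_1\ge0$, we consider measurable kernels such that for
all $x,h$
\begin{equation}\label{eq:K}\tag{$K$}
K(x,h)=K(x,-h),\qquad K(x,h)\ge\kappa^{-1}j(|h|),\qquad
\int_{\R^d}\big(K(x,h)-\kappa j(|h|)\big)_+\,dh\le K_1 .
\end{equation}
The associated extremal operators are
\[
\cM^+u(x)=\frac12\int\Phi(\Delta_hu(x))\,\nu(dh),\qquad \cM^-u=-\cM^+(-u),\qquad
\Phi(v)=\kappa v_+-\kappa^{-1}v_- .
\]
As in \cite{KM13}, a strong Markov process $(X_t,\P_x)$ with c\`adl\`ag paths is
\emph{associated} with $\cL$ if $\P_x(X_0=x)=1$ and
$f(X_t)-\int_0^t\cL f(X_s)\,ds$ is a martingale for every $f\in C_b^2(\R^d)$. A
bounded Borel function $u$ is \emph{harmonic} in an open set $\Omega$ if
$u(X_{t\wedge\tau_B})$ is a martingale for every bounded open set $B$ with
$\overline B\subset\Omega$. Here $\tau_B$ is the exit time from $B$.

\begin{Thm}\label{thm:main}
There are $C>0$ and $\gamma\in(0,1)$, depending only on $d$ and $\kappa$, with
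the following property. Let $j$ be nonincreasing, $r>0$ and $F\ge0$. Let $u$ be a
bounded Borel function with $\cM^-u\le F$ and $\cM^+u\ge-F$ in $B_r(x_0)$ in the
viscosity sense (Definition~\ref{def:visc}). Then
\begin{equation}\label{eq:main}
|u(x)-u(y)|\le C\Big(\frac{H(r)}{H(|x-y|)}\Big)^{\gamma}
\Big(\|u\|_\infty+\frac{F}{H(r)}\Big),\qquad x,y\in B_{r/4}(x_0),\ x\ne y.
\end{equation}
If $K$ satisfies \eqref{eq:K}, this applies with $F=2K_1\|u\|_\infty$ to every
function that is harmonic in $B_r(x_0)$.
\end{Thm}

The theorem contains \eqref{eq:KM}, see Appendix~\ref{sec:app}. It also covers
the index $-2$, densities that are not doubling, and densities whose order
oscillates between $0$ and $2$. Solutions are continuous as soon as $\nu$ has
infinite mass. Letting $r\to\infty$ gives a Liouville theorem for every
nonincreasing $j$.

For operators of order zero, $\gamma$ is a power of a slowly varying function,
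and it can be computed.

\begin{Thm}\label{thm:sharp}
Let $j$ be nonincreasing, let $H$ vary slowly at zero, and let $H(0+)=\infty$.
Set
\[
\gamma_*=\frac{2}{1+\kappa^2}.
\]
\begin{enumerate}[\upshape(i)]
\item For every $\gamma\in(0,\gamma_*)$, estimate \eqref{eq:main} holds for
$r\le1$ with $C=C(d,\kappa,j,\gamma)$. If $V(r)/H(r)=O(1/\ln\frac1r)$ as $r\to0$,
it also holds for $\gamma=\gamma_*$.
\item For $\gamma>\gamma_*$ there is no such constant, even if one admits only
smooth harmonic functions of operators satisfying \eqref{eq:K} with $K_1=0$.
\end{enumerate}
\end{Thm}

Thus in the model case $\ell\equiv1$ the optimal modulus of continuity among the
powers of the logarithm is $|\ln|x-y||^{-2/(1+\kappa^2)}$, in every dimension.

One would like to have Theorem~\ref{thm:main} for all radial densities. This is
false, even for operators of a fixed positive order.

\begin{Thm}\label{thm:counter}
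Let $d\ge2$. There exist $\alpha\in(0,1)$, $\kappa>1$, a locally bounded function
$j$ that is positive on $(0,1)$ and satisfies
$T(r)\asymp V(r)\asymp r^{-\alpha}$ as $r\to0$, a kernel satisfying \eqref{eq:K}
with $K_1=0$, and an associated process, such that the following holds. For every
$\delta\in(0,1)$ there are a ball $B_r(x_0)$ with $r<\delta$, a function
$0\le u\le1$ that is harmonic in $B_r(x_0)$, and a point $y\in B_{\delta r}(x_0)$
with $u(x_0)-u(y)\ge\frac12$.
\end{Thm}

The multiplier of $\nu$ in this example is radial and comparable to
$|\xi|^\alpha$ at infinity. For $d=1$, \eqref{eq:main} fails for a simpler reason,
see Remark~\ref{rem:d1}. Our example needs a large $\kappa$ and a small $\alpha$,
and we do not decide what happens in other ranges. Nor do we determine the best
exponent for operators of positive order.

Theorem~\ref{thm:main} follows from a growth lemma in which the reference measure
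depends on whether small or large jumps dominate at the given scale. If
$V(4r)\ge T(4r)$, let $\mu_r$ be the uniform distribution on $[-r,r)^d$.
Otherwise let
\[
\mu_r(dz)=2^dT(4r)^{-1}j(2|z|)\one_{\{|z|\ge2r\}}\,dz .
\]
In both cases $\mu_r$ is a probability measure.

\begin{Prop}\label{prop:growth}
There is $c=c(d,\kappa)\in(0,1)$ such that the following holds for every
nonincreasing $j$ and every $r>0$. If $u\ge0$ is a bounded Borel function,
$\cM^-u\le cH(r)$ in $B_{8\sqrt d\,r}$ and $\mu_r(\{u\ge1\})\ge\frac12$, then
$u\ge c$ in $B_r$.
\end{Prop}

The difficulty is that the two regimes may alternate infinitely often below the
scale $r$. We show that only the first change of regime matters.

Section~\ref{sec:prelim} relates harmonic functions to the extremal operators and
reviews earlier work. Proposition~\ref{prop:growth} is proved in
Section~\ref{sec:growth}. The three theorems are proved in
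Sections~\ref{sec:reg}, \ref{sec:sharp} and~\ref{sec:counter}. The appendix
treats regularly varying kernels and lists examples.

We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.
In Sections~\ref{sec:prelim}--\ref{sec:sharp} the function $j$ is nonincreasing
and, without loss of generality, right continuous. Unless stated otherwise,
constants there depend only on $d$ and $\kappa$.

\section{Extremal operators and harmonic functions}\label{sec:prelim}

\subsection{The scale function}
We have $H(r)=\int(1\wedge|h|^2/r^2)\,\nu(dh)$, and hence $H'(r)=-2V(r)/r<0$ and
$H(\infty)=0$. For $0<\theta\le1$,
\begin{equation}\label{eq:HV}
H(r)\le H(\theta r)\le\theta^{-2}H(r),\qquad
\theta^dV(r)\le V(\theta r)\le\theta^{-2}V(r).
\end{equation}
The lower bound for $V(\theta r)$ follows from $j(\theta s)\ge j(s)$, and the
other bounds are immediate. In particular, $V/H$ takes comparable values at
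comparable radii. The class of admissible $j$ is invariant under dilations, so we
may normalise any one radius.

\subsection{Viscosity inequalities}
Harmonic functions are not known to be continuous in advance. We therefore use a
definition that does not require this. Let $u_*$ and $u^*$ denote the lower and
upper semicontinuous envelopes of $u$.

\begin{Def}\label{def:visc}
Let $u$ be a bounded Borel function. A \emph{test function} for $u$ at $x$ is a
bounded Borel function $\psi\le u$ on $\R^d$ that is $C^2$ near $x$ and satisfies
$\psi(x)=u_*(x)$. We write $\cM^-u\le F$ in $\Omega$ if $\cM^-\psi(x)\le F$ for
all $x\in\Omega$ and all test functions $\psi$ at $x$. We write $\cM^+u\ge-F$ if
$\cM^-(-u)\le F$.
\end{Def}

For functions that are continuous in $\Omega$ this is the notion of \cite{CS09}.
Bounded classical solutions of $\cL u=f$ satisfy both inequalities with
$F=\|f\|_\infty+2K_1\|u\|_\infty$.

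Suppose that $\cM^-u\le F$ in $\Omega$, and that $\psi$ is a test function at
$x\in\Omega$ with $|\Delta_h\psi(x)|\le A(1\wedge|h|^2/r^2)$. Then
\begin{equation}\label{eq:touch}
\int(u-\psi)(x+h)\,\nu(dh)\le\kappa F+\kappa^2AH(r).
\end{equation}
Indeed, replacing $\psi$ by $u$ outside $B_\delta(x)$ gives another test function
and increases $\cM^-\psi(x)$ by at least
$\kappa^{-1}\int_{|h|\ge\delta}(u-\psi)(x+h)\,\nu(dh)$. It remains to let
$\delta\to0$.

\begin{Lem}\label{lem:harm}
Assume \eqref{eq:K}. If $u$ is harmonic in $\Omega$, then $\cM^-u\le F$ and
$\cM^+u\ge-F$ in $\Omega$ with $F=2K_1\|u\|_\infty$.
\end{Lem}

\begin{proof}
Suppose that a test function at $x\in\Omega$ satisfies $\cM^-\psi(x)>F+2\eta$
with $\eta>0$. After replacing $\psi$ by $u$ outside a small ball around $x$, we
may assume that $2K_1\|\psi\|_\infty\le F+\eta$. The function $\cM^-\psi$ is
continuous near $x$. Indeed, the jumps with $|h|<\delta$ contribute uniformly
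little, and $\nu$ is finite and absolutely continuous on $B_\delta^c$. Hence
$\cL\psi\ge\cM^-\psi-2K_1\|\psi\|_\infty\ge\eta$ on a ball $B=B_\rho(x)$ such
that $B_{3\rho}(x)\subset\Omega$ and $\psi\in C^2(B_{3\rho}(x))$.

Let $\sigma=1\wedge\tau_B$ and $y\in B$. We claim that
\[
\E_y\psi(X_\sigma)=\psi(y)+\E_y\int_0^\sigma\cL\psi(X_s)\,ds .
\]
To see this, write $\psi$ as the sum of a function in $C_b^2$ and a function
vanishing on $B_{2\rho}(x)$. For the second summand, both sides are integrals
against finite measures on the complement of $\overline{B_{3\rho/2}(x)}$. These
measures agree on smooth functions of compact support, so they are equal.

Since $\psi\le u$ and $\E_yu(X_\sigma)=u(y)$, we obtain
$u(y)-\psi(y)\ge\eta\,\E_y\sigma$. Choose $0\le f\in C_b^2$ with $f=0$ on
$B_{\rho/2}(x)$ and $f=1$ outside $B$. For $y\in B_{\rho/2}(x)$ we then have
$\P_y(\tau_B\le t)\le t\|\cL f\|_\infty$, so $\E_y\sigma$ is bounded away from
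zero. This contradicts $u_*(x)=\psi(x)$. The same argument applies to $-u$.
\end{proof}

\subsection{Known results}
Estimates that stay bounded as the order tends to two were first obtained in
\cite{CS09}. They were extended to regularly varying kernels in \cite{KKL14}, to
kernels with weak scaling properties in \cite{KL18}, and to very irregular kernels
of a fixed order in \cite{SS16}. Kernels of order $2s$ with a truncated
singularity are treated in \cite{KSS26}, with constants that are uniform in the
truncation but not as $s\to1$. Random walks with a fixed step size are treated in
\cite{ABP23}. These works prescribe the behaviour of the kernel across scales.
Several of them contain Harnack inequalities or parabolic estimates, which we do
not consider. The estimate of \cite{KM17} for $\ell\equiv1$, with an unspecified
exponent, is used for the logarithmic Laplacian in \cite{BRSS26}.

More is known in the translation invariant case. See \cite{Grz14,GK18} for
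unimodal L\'evy processes, and \cite[Chapter~2]{FR24} for general L\'evy measures
of a fixed order. Theorem~\ref{thm:counter} shows that interior estimates in the
latter generality do not survive measurable coefficients. A related negative
result is \cite{JX26}. There, coefficients oscillating on many scales concentrate
the invariant measure, so that integral Aleksandrov--Bakelman--Pucci estimates
fail. The kernels in \cite{JX26} are comparable to $|h|^{-d-\alpha}$, and H\"older
estimates do hold for them.

\section{Growth estimates}\label{sec:growth}

In this section $u\ge0$ is a bounded Borel function. The first lemma uses a single
jump and follows the method of \cite{Sil06}.

\begin{Lem}\label{lem:jump}
There is $c_1>0$ with the following property. Let $\delta\in(0,1]$. Assume that
$\cM^-u\le c_1\delta H(\rho)$ in $B_{2\rho}(y)$ and that
$\nu(\{u\ge1\}-x)\ge\delta H(\rho)$ for all $x\in B_{2\rho}(y)$. Then
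$u\ge c_1\delta$ in $B_\rho(y)$.
\end{Lem}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Let
$t\ge0$ be maximal with $\psi=t\zeta((\cdot-y)/\rho)\le u$. By compactness, $\psi$
is a test function at some $x\in B_{2\rho}(y)$. If $t\le\frac12$, then
\eqref{eq:touch} gives $\frac12\delta\le\kappa c_1\delta+Ct$. Hence
$t\ge c_1\delta$ if $c_1$ is small.
\end{proof}

The next two lemmas concern scales at which small jumps dominate. We slide
paraboloids as in \cite{Sav07} and select a good radius at each contact point as
in \cite{CS09}; compare also \cite{SS16}.

\begin{Lem}\label{lem:measure}
For $\eps\in(0,1)$ there are $M,\eta_0>0$, depending on $d,\kappa,\eps$, with the
following property. If $V(\rho)\ge\eps H(\rho)$, $\cM^-u\le H(\rho)$ in
$B_{4\rho}$ and $\inf_{B_\rho}u\le1$, then
$|\{u\le M\}\cap B_{5\rho}|\ge\eta_0\rho^d$.
\end{Lem}

\begin{proof}
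Let $\rho=1$, and allow constants to depend on $\eps$. For $y\in B_1$ let $m_y$ be
the minimum of $u_*(z)+|z-y|^2$ over $\R^d$, attained at $x_y$. Then
$0\le m_y\le5$, $|x_y-y|\le\sqrt5$ and $x_y\in B_4$. Put
$w_y(z)=u(z)+|z-y|^2-m_y\ge0$. The function $\max\{m_y-|z-y|^2,-11\}$ is a test
function at $x_y$ and coincides with the paraboloid on $B_1(x_y)$. By
\eqref{eq:touch},
\[
\int_{B_1}w_y(x_y+h)\,\nu(dh)\le CH(1)\le C'\int_{B_1}|h|^2\,\nu(dh).
\]
Since $j$ is nonincreasing, $\one_{B_1}\nu$ is a mixture of the measures
$\one_{B_s}\,dh$ with $0<s\le1$. Hence there is $s_y\in(0,1]$ with
\begin{equation}\label{eq:radius}
\frac1{|B_{s_y}|}\int_{B_{s_y}(x_y)}w_y\le C's_y^2 .
\end{equation}

Let $y'\in B_1$ with $y'\neq y$ and $|x_{y'}-x_y|\le s_y/2$. The function
$l=w_{y'}-w_y$ is affine, with $|\nabla l|=2|y-y'|$. It satisfies $-l\le w_y$ and
$l(x_{y'})=-(w_y)_*(x_{y'})\le0$. The ball of radius $s_y/8$ around
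$x_{y'}-\frac{s_y}{4}\nabla l/|\nabla l|$ lies in $B_{s_y}(x_y)$, and the mean of
$-l$ over it is at least $s_y|\nabla l|/4$. Thus \eqref{eq:radius} implies
$|y-y'|\le Cs_y$.

By Vitali's lemma there are disjoint balls $B^i=B_{s_{y_i}/10}(x_{y_i})$ whose
fivefold enlargements cover all the points $x_y$. By the previous paragraph, the
balls with centres $y_i$ and radii $2Cs_{y_i}$ cover $B_1$. Therefore
$\sum|B^i|\ge c$. Finally, $B^i\subset B_5$, and \eqref{eq:radius} shows that
$u\le w_{y_i}+5\le2\cdot10^dC'+5$ on at least half of $B^i$.
\end{proof}

\begin{Lem}\label{lem:cube}
For $\eps\in(0,1)$ there are $\eta,c_2\in(0,\frac12)$, depending on
$d,\kappa,\eps$, with the following property. Let $Q$ be a cube with centre $y$
and side length $s$, where $V(s)\ge\eps H(s)$. If $\cM^-u\le c_2H(s)$ in
$B_{3\sqrt d\,s}(y)$ and $|\{u\ge1\}\cap Q|>(1-\eta)|Q|$, then $u\ge c_2$ in
$B_{2\sqrt d\,s}(y)$.
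\end{Lem}

\begin{proof}
Let $y=0$ and $s=40$, so that $B_{20}\subset Q$. By \eqref{eq:HV} we have
$V\ge\eps'H$ at the radii $1$ and $4$, where $\eps'=\eps'(d,\eps)$. Apply
Lemma~\ref{lem:measure} with $\rho=4$ to $2Mu$. For small $\eta$ and $c_2$ it
yields $u\ge m:=1/(2M)$ in $B_4$.

Let $g(x)=e^{-p|x|^2}$ with $p\ge1$. For all $x$ and $h$,
\[
\tfrac12\Delta_hg(x)=g(x)\big(e^{-p|h|^2}\cosh(2p\,x\cdot h)-1\big)
\ge-p\,g(x)(1\wedge|h|^2).
\]
Suppose that $|x|\ge4$, $|h|\le1$ and $|x\cdot h|\ge\frac12|x||h|$, and put
$\sigma=p|h|$. Then $p|h|^2\le\sigma\wedge\sigma^2\le\ln\cosh2\sigma$ and
$\cosh(2p\,x\cdot h)\ge\cosh^22\sigma$. Thus
$\frac12\Delta_hg(x)\ge2p^2|h|^2g(x)$ for such $h$. For $|x|\ge4$ and
$p=p(d,\kappa,\eps)$ large, we conclude that
\[
\cM^-g(x)\ge g(x)\big(cp^2V(1)-\kappa pH(1)\big)\ge g(x)H(1).
\]
Let $R=100\sqrt d$ and $\psi=m(g-e^{-pR^2})$. Then $\psi\le u$ in $B_4$ and
outside $B_R$. If $\psi-u_*$ had a positive maximum $t$, then $\psi-t$ would be a
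test function at a point of $B_R\setminus B_4$. This would give
$me^{-pR^2}\le c_2$, which is false for small $c_2$. Hence $u\ge\psi$, and $\psi$
is bounded below by a positive constant on $B_{80\sqrt d}$.
\end{proof}

We now run a Calder\'on--Zygmund decomposition and stop it when the regime
changes. The idea of stopping at a positive scale is taken from \cite{ABP23},
where that scale is the step size of the walk.

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Assume first that $V(4r)<T(4r)$. For $x\in B_{2r}$ and $|z|\ge2r$ we have
$j(|z-x|)\ge j(2|z|)$. Hence
\[
\nu(\{u\ge1\}-x)\ge2^{-d-1}T(4r)\ge2^{-d-6}H(r),
\]
and Lemma~\ref{lem:jump} applies.

Assume now that $V(4r)\ge\frac12H(4r)$, and define
\[
\rho_*=\inf\{\rho\in(0,4r]:\ V\ge H/4\text{ on }[\rho,4r]\}<4r .
\]
If $\rho_*>0$, then $V-H/4$ vanishes at $\rho_*$ and has a nonnegative right
derivative there. Its right derivative at $\rho$ equals
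$\rho^{-1}\big(|\partial B_1|\rho^dj(\rho)-\frac32V(\rho)\big)$. Therefore
\begin{equation}\label{eq:stop}
|\partial B_1|\,\rho_*^d\,j(\rho_*)\ge\tfrac38H(\rho_*).
\end{equation}

Consider the dyadic subcubes of $Q_0=[-r,r)^d$. Those of generation $n$ have side
length $s_n=2^{1-n}r$. Let $n_*\ge1$ be the first $n$ with
$3\sqrt d\,s_n\le\rho_*$, and let $n_*=\infty$ if $\rho_*=0$. By \eqref{eq:HV}
there is $\eps=\eps(d)$ with $V(s_n)\ge\eps H(s_n)$ for all $n\le n_*$. Take
$\eta$ from Lemma~\ref{lem:cube}. There is $\theta\in(0,1)$ such that, whenever
$t>0$ and $\cM^-u\le\theta tH(r)$ in $B_{8\sqrt d\,r}$, the following hold.
\begin{enumerate}[(a)]
\item If $\{u\ge t\}$ has density greater than $1-\eta$ in a cube of generation at
most $n_*$, then $u\ge\theta t$ on this cube and on its parent.
\item If $\{u\ge t\}$ has density at least $\eta/4$ in a cube $Q$ of generation
$n_*$, then $u\ge\theta t$ on $Q$.
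\end{enumerate}
Assertion (a) is Lemma~\ref{lem:cube} for $u/t$. For (b), let $y$ be the centre of
$Q$ and $\rho=\sqrt d\,s_{n_*}\asymp\rho_*$. If $x\in B_{2\rho}(y)$ and $z\in Q$,
then $|z-x|\le\rho_*$. By \eqref{eq:stop},
$\nu(\{u\ge t\}-x)\ge j(\rho_*)\eta|Q|/4\ge cH(\rho)$, and Lemma~\ref{lem:jump}
applies.

Put $E_k=\{u\ge\theta^k\}\cap Q_0$, so that $|E_k|\ge\frac12|Q_0|$. Suppose that
$|E_k|\le(1-\eta)|Q_0|$ and $c\le\theta^{k+1}$. Let $U$ be the union of two
families of cubes. The first consists of the parents of the maximal cubes of
generation at most $n_*$ in which $E_k$ has density greater than $1-\eta$. The
second consists of the cubes of generation $n_*$ in which this density lies in
$[\eta/4,1-\eta]$.

By (a) and (b), $U\subset E_{k+1}$. The set $U$ is a disjoint union of cubes in
which $E_k$ has density at most $1-\eta$. Moreover,
$|E_k\setminus U|\le\frac\eta4|Q_0|\le\frac\eta2|E_k|$. For $n_*=\infty$ this
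follows from Lebesgue's differentiation theorem. Consequently
\[
(1-\tfrac\eta2)|E_k|\le|E_k\cap U|\le(1-\eta)|E_{k+1}| .
\]
Hence there is $k_0=k_0(\eta)$ such that, with $c=\theta^{k_0+1}$, we have
$|E_k|>(1-\eta)|Q_0|$ for some $k\le k_0$. Now (a) gives $u\ge c$ on
$Q_0\supset B_r$.
\end{proof}

\section{Regularity of harmonic functions}\label{sec:reg}

As in \cite{KM13}, we iterate along radii at which the scale function grows
geometrically.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion is Lemma~\ref{lem:harm}. To prove \eqref{eq:main}, let $x=0$
and $r_0=r/2$. The two inequalities hold in $B_{r_0}$, and $|y|<r_0$. With $c$
from Proposition~\ref{prop:growth}, put
\[
a=\max\{34\kappa/c,\,256d\},\qquad b=(1-c/2)^{-1}<2,\qquad
s_k=b^{-k}\big(2\|u\|_\infty+F/H(r_0)\big).
\]
We may assume that $s_0>0$. Define $r_k$ by $H(r_k)=a^kH(r_0)$ as long as this
number is less than $H(0+)$. By \eqref{eq:HV}, $8\sqrt d\,r_{k+1}\le r_k/2$. We
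construct nested intervals $[m_k,m_k+s_k]\supset u(B_{r_k})$, starting with
$m_0=-\|u\|_\infty$. The first interval contains $u(\R^d)$.

Suppose that $m_0,\dots,m_k$ are given and that $r_{k+1}$ is defined. Let
$v=2(u-m_k)/s_k$. Then $0\le v\le2$ in $B_{r_k}$, and
$v_-\le\sum_{l=0}^k2^{k-l+2}\one_{B_{r_l}^c}$ because the intervals are nested.
For $z\in B_{r_k/2}$ we get
\[
\int v_-(z+h)\,\nu(dh)\le\sum_{l=0}^k2^{k-l+2}\,T(r_l/2)
\le16H(r_k)\sum_{i\ge0}(2/a)^i\le32H(r_k).
\]
If $\psi$ is a test function for $v_+$ at such a point $z$, then $\psi-v_-$ is one
for $v$. Since $2F/s_k\le2H(r_k)$, it follows that
\[
\cM^-v_+\le34\kappa H(r_k)\le cH(r_{k+1})\qquad\text{in }B_{r_k/2}.
\]
The same holds with $2-v$ in place of $v$. One of the sets $\{v\ge1\}$ and
$\{2-v\ge1\}$ has $\mu_{r_{k+1}}$-measure at least $\frac12$. By
Proposition~\ref{prop:growth}, $v$ maps $B_{r_{k+1}}$ into $[c,2]$ or into
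$[0,2-c]$. This gives the next interval.

Let $k$ be maximal with $a^kH(r_0)<H(|y|)$. Then $|y|<r_k$. With
$\gamma=\ln b/\ln a$ we obtain
\[
|u(y)-u(0)|\le s_k\le bs_0\big(H(r_0)/H(|y|)\big)^\gamma .
\]
Since $H(r)\le H(r_0)\le4H(r)$, the proof is complete.
\end{proof}

\section{The optimal exponent}\label{sec:sharp}

Write $\lambda=\kappa^{-1}$ and $\Lambda=\kappa$, so that
$\gamma_*=2\lambda/(\Lambda+\lambda)$. The function $\Phi$ is increasing, convex
and positively homogeneous. By $H'=-2V/r$ and \eqref{eq:HV}, $H$ varies slowly at
zero if and only if $V/H\to0$.

\subsection{The upper bound}
A growth lemma loses constants. Instead, we record on every annulus how close $u$
is on average to its upper and to its lower bound.

\begin{Prop}\label{prop:sharp}
There are $\bar\eps,C>0$ with the following property. Let $r_k=4^{-k}r_0$ and
$t_k=T(r_k)$. Assume that $V(r_k)\le\eps_kH(r_k)$ and
$\eps_k/2\le\eps_{k+1}\le\eps_k\le\bar\eps$ for all $k\ge0$. If $\cM^-u\le F$ and
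$\cM^+u\ge-F$ in $B_{r_0}$, then
\[
\osc_{B_{r_n}}u\le C\Big(\|u\|_\infty+\frac F{t_0}\Big)
\prod_{k=0}^{n-1}\Big(\frac{t_k}{t_{k+1}}\Big)^{\gamma_*-C\eps_k}.
\]
\end{Prop}

\begin{proof}
We take $\bar\eps\le\frac12$, so that $H(r_k)\le2t_k$. Let $R_{-1}=B_{r_0}^c$,
$R_k=B_{r_k}\setminus B_{r_{k+1}}$ and $\nu_k=\nu(R_k)$. For $k\ge0$,
\begin{equation}\label{eq:nuk}
\nu_k=t_{k+1}-t_k\le16V(r_k)\le32\eps_kt_k .
\end{equation}

\emph{Step 1: The recursion.} Let $\omega_0=C_0(\|u\|_\infty+F/t_0)>0$ and
$\sigma_k=C_1\eps_k$. The constants $C_0\ge4$ and $C_1$ are fixed in Step~2, and
then $\bar\eps$ is chosen so that $\sigma_k\le\lambda/(8\Lambda)$. Put
$M_{-1}=M_0=\omega_0/2$ and $m_{-1}=m_0=-\omega_0/2$.

Suppose that $M_i$ and $m_i$ are defined for $i\le k$, with
$\omega_i=M_i-m_i>0$ and $m_i\le u\le M_i$ in $B_{r_i}$ (in $\R^d$ for $i=-1$).
Set
\begin{gather*}
\alpha_i=\frac1{\omega_i}\int_{R_i}(u-m_i)\,d\nu\in[0,\nu_i],\qquad
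\beta_i=\nu_i-\alpha_i,\\
P_{k+1}=\sum_{i=-1}^k(\Lambda\alpha_i+\lambda\beta_i),\qquad
Q_{k+1}=\sum_{i=-1}^k(\lambda\alpha_i+\Lambda\beta_i),
\end{gather*}
and define
\[
M_{k+1}=M_k-\frac{\lambda(\beta_k-\sigma_k\nu_k)}{P_{k+1}}\,\omega_k,\qquad
m_{k+1}=m_k+\frac{\lambda(\alpha_k-\sigma_k\nu_k)}{Q_{k+1}}\,\omega_k .
\]
Both $P_{k+1}$ and $Q_{k+1}$ lie in $[\lambda t_{k+1},\Lambda t_{k+1}]$. Hence
\begin{equation}\label{eq:mono}
t_k/t_{k+1}\le\omega_{k+1}/\omega_k\le1 .
\end{equation}
The affine function
\[
S_{k+1}(M)=\sum_{i=-1}^k\big[\Lambda\alpha_i(M_i-M)-\lambda\beta_i(M-m_i)\big]
\]
has slope $-P_{k+1}$. Thus
$S_{k+1}(M_{k+1})=S_k(M_k)-\lambda\sigma_k\nu_k\omega_k$. Since
$|u|\le\omega_0/4$, we have
$S_0(M_0)=-\lambda\beta_{-1}\omega_0\le-\lambda t_0\omega_0/4$. The sequences
$\sigma_i$ and $\omega_i$ are nonincreasing, and so
\begin{equation}\label{eq:margin}
S_{k+1}(M_{k+1})\le-\tfrac\lambda4t_0\omega_0-\lambda\sigma_k\omega_k(t_{k+1}-t_0)
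\le-\tfrac\lambda8t_0\omega_0-\lambda\sigma_k\omega_kt_{k+1}.
\end{equation}

\emph{Step 2: We have $m_{k+1}\le u\le M_{k+1}$ in $B_{r_{k+1}}$.} Let $M'$ be the
supremum of $u$ over $B_{r_{k+1}}$. Then $m_i\le M'\le M_i$ for all $i\le k$. On
$R_i$ we write $u$ as a convex combination of $M_i$ and $m_i$. The convexity of
$\Phi$ gives
\begin{equation}\label{eq:convex}
\int_{B_{r_{k+1}}^c}\Phi(u-M')\,d\nu\le S_{k+1}(M').
\end{equation}

Write $r=r_k$. Choose $\zeta\in C_c^\infty(B_{r/2})$ with $0\le\zeta\le1$,
$\zeta=1$ on $B_{r/4}$ and $|D^2\zeta|\le Cr^{-2}$. Let
$\Theta=\sup_{B_r}(u+\omega_k\zeta)$. Since $\Theta\ge M'+\omega_k\ge M_k$, there
is $x\in\supp\zeta$ with $u^*(x)=\Theta-\omega_k\zeta(x)\ge M'$. We test from
above with the function that equals $\Theta-\omega_k\zeta$ on $B_{r/2}(x)$ and $u$
elsewhere. As $\Phi$ is increasing and subadditive, we get
\begin{equation}\label{eq:test}
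-F\le C\omega_kV(r)+\int_{|z-x|\ge r/2}\Phi(u(z)-M')\,j(|z-x|)\,dz .
\end{equation}

Let $E(z)=\big|j(|z-x|)\one_{\{|z-x|\ge r/2\}}-j(|z|)\one_{\{|z|\ge r/4\}}\big|$.
Then $\int_{B_r}E\le2\nu(B_{2r}\setminus B_{r/4})\le CV(r)$. For $\rho\ge r$, the
monotonicity of $j$ gives
\[
\int_{B_{4\rho}\setminus B_\rho}E
\le C\rho^{d-1}\int_\rho^{4\rho}\big(j(s-\tfrac r2)-j(s+\tfrac r2)\big)\,ds
\le C\rho^{d-1}r\,j(\tfrac\rho2)\le C\frac r\rho V(\rho).
\]
We have $|u-M'|\le\omega_i$ in $B_{r_i}$ and $|u-M'|\le2\|u\|_\infty$ everywhere.
Hence \eqref{eq:convex} and \eqref{eq:test} imply
\[
-S_{k+1}(M')\le F+C\|u\|_\infty t_0+C\sum_{i=0}^k4^{i-k}\omega_iV(r_i)
\le F+C\|u\|_\infty t_0+C\eps_k\omega_kt_k .
\]
In the last step we used $V(r_i)\le2\eps_it_i$, $\eps_i\le2^{k-i}\eps_k$ and
$\omega_it_i\le\omega_kt_k$, see \eqref{eq:mono}. Here $C$ does not depend on $C_0$
or $C_1$. If these two constants are large, \eqref{eq:margin} shows that
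$S_{k+1}(M')\ge S_{k+1}(M_{k+1})$, that is, $M'\le M_{k+1}$. The lower bound
follows by considering $-u$, which exchanges $\alpha_i$ with $\beta_i$ and $P$
with $Q$.

\emph{Step 3: Decay.} Let $D_k=\sum_{i<k}(\alpha_i-\beta_i)$ and
$\vartheta=(\Lambda-\lambda)/(\Lambda+\lambda)$. Then $|D_k|\le t_k$ and
\[
\frac\lambda{P_k}=\frac{\gamma_*}{t_k+\vartheta D_k}
\ge\gamma_*\frac{t_k-\vartheta D_k}{t_k^2},\qquad
\frac\lambda{Q_k}=\frac{\gamma_*}{t_k-\vartheta D_k}
\ge\gamma_*\frac{t_k+\vartheta D_k}{t_k^2}.
\]
Therefore
\[
\frac{\lambda\beta_k}{P_{k+1}}+\frac{\lambda\alpha_k}{Q_{k+1}}
\ge\gamma_*\Big[\frac{\nu_k}{t_{k+1}}
+\vartheta\frac{D_{k+1}(D_{k+1}-D_k)}{t_{k+1}^2}\Big]
\ge\gamma_*\Big[\frac{\nu_k}{t_{k+1}}
+\frac\vartheta2\Big(\frac{D_{k+1}^2}{t_{k+1}^2}-\frac{D_k^2}{t_k^2}\Big)\Big].
\]
The last terms telescope, and we arrive at
\[
\ln\frac{\omega_n}{\omega_0}\le\frac12-\sum_{k=0}^{n-1}(\gamma_*-2\sigma_k)
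\frac{\nu_k}{t_{k+1}} .
\]
By \eqref{eq:nuk}, $\nu_k/t_{k+1}=(1+O(\eps_k))\ln(t_{k+1}/t_k)$. This proves the
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,{\upshape(i)}]
Let $\gamma<\gamma_*$. Choose $\eps\le\bar\eps$ with $\gamma_*-C\eps\ge\gamma$, and
choose $\bar r$ such that $V\le\eps H$ on $(0,\bar r]$. Apply
Proposition~\ref{prop:sharp} around $x$, with $r_0=\min\{r/2,\bar r\}$ and
$\eps_k=\eps$. Since $t_k\asymp H(r_k)$ and $r_0\asymp r$, we obtain
\eqref{eq:main} for $|x-y|<r_0$. For $|x-y|\ge r_0$ it is trivial.

Under the additional assumption we take $\eps_k=C'/\ln(1/r_k)$ and $\bar r$ small.
By \eqref{eq:nuk}, $\sum\eps_k\ln(t_{k+1}/t_k)\le32\sum\eps_k^2$. This is bounded
uniformly in $r_0\le\bar r$, so $\gamma=\gamma_*$ is admissible.
\end{proof}

\subsection{The lower bound}
The computation in Step~3 suggests that the worst solutions are equally often
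close to their upper and to their lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,{\upshape(ii)}]
Fix $\beta$ with $\gamma_*<\beta<\min\{\gamma,1\}$. Then
\[
\frac12\int_0^1\big[\Phi(s^{-\beta}-1)+\Phi(-s^{-\beta}-1)\big]ds
=\frac12\Big[\frac{\Lambda-\lambda}{1-\beta}-(\Lambda+\lambda)\Big]>0 .
\]
Let $g_0\colon\R\to[-1,1]$ be smooth and $1$-periodic. We require that $g_0$
vanishes near $0$ and takes each of the values $\pm1$ on almost half of a period.
Let $g=g_0(n\,\cdot)$ with a large integer $n$. Averaging over the fast
oscillation, we find $c_0>0$ with
\begin{equation}\label{eq:I}
\int_0^1\Phi\big(\pm s^{-\beta}g(\theta+\ln s)-1\big)\,ds\ge c_0
\qquad\text{for all }\theta\in\R .
\end{equation}

Let $\tilde H(s)=\int H(s\tau)\chi(\tau)\,d\tau$, where $\chi$ is a smooth
probability density supported in $(1,2)$. Then $\tilde H$ is smooth and
decreasing, and $s|\tilde H'|+s^2|\tilde H''|\le C\tilde H$. The functions
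$\tilde H$, $H$ and $T$ are asymptotically equal at zero. Put
$U(t)=t^{-\beta}g(\ln t)\one_{\{t\ge1\}}$ and
\[
u_m(x)=U\big(\min\{\tilde H(|x|),e^m\}\big),\qquad m\in\N .
\]
These functions belong to $C_c^\infty(\R^d)$, vanish near the origin and satisfy
$|u_m|\le1$.

Given $x$, define $t$ and $\rho\ge|x|$ by
$t=\min\{\tilde H(|x|),e^m\}=\tilde H(\rho)$. In the following, constants may
depend on $g$ and $j$, and all estimates are uniform in $m$ and $x$. For
$|h|\le2\rho$ we have $|\Delta_hu_m(x)|\le Ct^{-\beta}|h|^2/\rho^2$. These jumps
contribute $O(t^{-\beta}V(2\rho))=o(t^{1-\beta})$ to $\cM^+u_m(x)$ as $t\to\infty$.

For $|h|>2\rho$ we have $\rho<|h|/2\le|x\pm h|\le2|h|$. Slow variation and the
bound $|U'(s)|\le Cs^{-1-\beta}$ give
\[
u_m(x\pm h)=U(T(|h|))+o\big(T(|h|)^{-\beta}\big)\qquad\text{as }h\to0 .
\]
The map $h\mapsto T(|h|)$ carries the restriction of $\nu$ to $B_{2\rho}^c$ to
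Lebesgue measure on $(0,T(2\rho))$, and $T(2\rho)/t\to1$. As $\beta<1$, we conclude
from \eqref{eq:I} that
\[
\cM^+u_m(x)=\int_0^t\Phi(U(s)-U(t))\,ds+o(t^{1-\beta})\ge(c_0-o(1))\,t^{1-\beta}.
\]
The same holds for $-u_m$. Hence there is $r\in(0,1]$ such that
$\cM^-u_m<0<\cM^+u_m$ on $\overline{B_r}$ for all large $m$.

Fix such an $m$. By compactness, the two strict inequalities persist if the
extremal kernels are replaced by $j(|h|)$ for $|h|<\delta$, where $\delta=\delta(m)$
is small. A convex combination of the two modified kernels, with weights depending
on $x$, gives $\cL u_m=0$ in $B_r$. For $x\notin B_r$ put $K(x,h)=j(|h|)$. Then
\eqref{eq:K} holds with $K_1=0$. An associated process is obtained from the L\'evy
process with L\'evy measure $\one_{B_\delta}\nu$ by adding jumps at a bounded
rate, and $u_m$ is harmonic for it in $B_r$.

Finally, $u_m(0)=0$, while $u_m(x)=\tilde H(|x|)^{-\beta}$ at some point with
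$e^{m-1}\le\tilde H(|x|)\le e^m$. Since $\beta<\gamma$, this contradicts
\eqref{eq:main} as $m\to\infty$.
\end{proof}

\section{Densities that are not monotone}\label{sec:counter}

Let $d\ge2$. We concentrate the L\'evy measure on very thin spherical shells and
use the coefficients to steer the process towards a lattice on each scale. A large
jump undoes the steering on all finer scales, but for a while the process then
stays close to a sphere. As a result it never leaves a set of very small measure.
A suitable translate of the process misses this set altogether.

\subsection{The kernel}
Let $\eta=1/(16(d+1))$. We choose, in this order, a large number $a$, a large
number $D$, a small number $\eps\le10^{-3}$ and a large integer $q\ge2a$. Put
$w=(\ln a)^2$ and $r_n=q^{-n}$. In this section $C$ denotes constants that depend
on $d$, $a$ and $D$, but \emph{not on $q$} or on the integer $N$ below.

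Let $I$, $U$ and $\Theta$ be independent and uniformly distributed on
$\{1,\dots,q\}$, $[0,1]$ and $\partial B_1$. Define
\[
\nu=\one_{B_1}dh+\sum_{n\ge1}a^n\operatorname{Law}
\big((Ir_{n+1}-Ur_{2n+2})\Theta\big).
\]
This measure has a radial, locally bounded density and a finite first moment. It
satisfies $T(r)\asymp V(r)\asymp r^{-\alpha}$ with $\alpha=\ln a/\ln q$.

Fix a large integer $N$. We dilate space by $q^N$ and time by $a^N$. Then $\nu$
becomes
\[
\nu^N=\nu'+\sum_{n\ge1}a^n\pi_n,\qquad
\pi_n=\operatorname{Law}\big((Ir_{n+1}-Ur_{N+2n+2})\Theta\big),
\]
where $\nu'$ has mass at most $3$.

For $x\in\R^d$ and $n\le N$, let $\xi\in[-r_n/2,r_n/2)^d$ represent $x$ modulo
$r_n\Z^d$. Let $i\ne i'$ be the indices of the largest and the second largest of
the numbers $|\xi_1|,\dots,|\xi_d|$, with ties broken by the order of the indices.
Put
\[
h_n(x)=-\xi_ie_i+\xi_{i'}e_{i'} .
\]
Modulo $r_n$, the jump $h_n(x)$ annihilates the coordinate $i$ and doubles the
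coordinate $i'$. The jump $-h_n(x)$ does the opposite.

Let $\pi_n^x$ be the law of $\pm h$, where the sign is fair and $h$ has law $\pi_n$
conditioned on $B_{2r_{n+1}}(h_n(x))$. Since $|h_n(x)|<r_n$, this ball has
$\pi_n$-measure at least $c(d,q)>0$. Hence the even kernel
\[
K^0(x,dh)=\eps\nu^N(dh)+\sum_{n=1}^Na^n\pi_n^x(dh)
\]
lies between $\kappa^{-1}\nu^N$ and $\kappa\nu^N$, with $\kappa$ independent of $N$.

Let $Y$ be the process with jump kernel $K^0-\eps\nu'$, started from the origin at
time $-w$. We construct it from independent Poisson clocks. \emph{Free rings} of
level $n\ge1$ occur at rate $\eps a^n$ and cause a jump with law $\pi_n$.
\emph{Steered rings} of level $n\le N$ occur at rate $a^n$, carry a fair sign, and
cause the jump described above. The jumps are absolutely summable on bounded time
intervals, and only finitely many of them depend on the position. Thus $Y$ is a
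well defined strong Markov process.

\subsection{Probabilistic estimates}
Fix $t\ge0$ and define the windows $W_n=(t-wa^{-n},t]$. Call a level $n\le N$
\emph{regular} if the following hold.
\begin{enumerate}[(R1)]
\item There is no free ring of level $n$ in $W_n$.
\item Among the steered rings of level $n$ in $W_n\setminus W_{n+1}$ there are $d$
consecutive ones with sign $+$.
\item $D_n\le D$, where $D_n$ is the sum of $(2a)^{n-m}$ over all rings in $W_n$
whose level $m$ is at least $n$.
\end{enumerate}
Let $c_n$ be the number of rings in $W_n$ of level less than $n$.

\begin{Lem}\label{lem:clocks}
The numbers $a,D,\eps$ can be chosen such that, for all $q$, $N$ and $t$, the
following holds with probability at least $1-3a^{-(1+\eta/2)N}$. At most $\eta N$
levels are not regular, and $\sum_{n\le N}c_n\le(1+\eta)N$.
\end{Lem}

\begin{proof}
We use the formula $\E\exp(\sum f)=\exp\int(e^f-1)$ for sums over a Poisson
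process. A ring of level $m$ contributes at least $g\ge1$ to $\sum c_n$ only if
$m<N$ and the ring lies in $W_{m+g}$. The expected number of such rings is at most
$2wa^{-g}$. With $\beta=a/(2w)>1$ we get
\[
\E\beta^{\sum c_n}\le\exp\Big(N\sum_{g\ge1}2w(\beta/a)^g\Big)\le e^{2N}.
\]
For large $a$ this gives
$\P(\sum c_n>(1+\eta)N)\le e^{2N}\beta^{-(1+\eta)N}\le a^{-(1+\eta/2)N}$.

The set $W_n\setminus W_{n+1}$ contains $\lfloor w/2\rfloor$ disjoint intervals of
length $a^{-n}$. Each of them contains exactly $d$ steered rings of level $n$, all
with sign $+$, with probability $e^{-1}2^{-d}/d!$. Hence (R2) fails with
probability at most $e^{-c_dw}$, where $c_d>0$ depends only on $d$. Choose $\eps$
such that $\eps w\le e^{-c_dw}$; this bounds the probability that (R1) fails.
Different levels are independent. So the probability that (R1) or (R2) fails for
more than $\eta N/2$ levels is at most $2^N(2e^{-c_dw})^{\eta N/2}$. This is at
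most $a^{-2N}$ for large $a$, because $w=(\ln a)^2$.

Each ring contributes at most $2$ to $\Sigma=\sum_{n\le N}D_n$, and
$\E\Sigma\le4wN$. Since $e^y-1\le2y$ on $[0,1]$, we have
$\E e^{\Sigma/2}\le e^{4wN}$. If (R3) fails for more than $\eta N/2$ levels, then
$\Sigma>D\eta N/2$. For large $D$ this has probability at most $a^{-2N}$.
\end{proof}

Let $C_*=2^D(2+2a)D$. Let $G_n$ be the set of points with \emph{some} coordinate
within distance $C_*r_{n+1}$ of $r_n\Z$. Let $Z_n$ be the set of points for which
\emph{all} coordinates have this property. Let $\cP$ be the set of regular levels
$n$ such that $W_n$ contains a ring of level $n$ which is not followed, up to time
$t$, by a ring of level less than $n$.

\begin{Lem}\label{lem:steer}
\begin{enumerate}[\upshape(a)]
\item If $n\in\cP$, then $Y_t\in G_n$.
\item If $n$ is regular, $s\in W_{n+1}$, and $W_n$ contains no ring of level less
than $n$ before time $s$, then $Y_{s-}\in Z_n$.
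\end{enumerate}
\end{Lem}

\begin{proof}
By (R1) and (R3), $W_n$ contains at most $D$ rings of level $n$, and all of them
are steered. Since $q\ge2a$, the jumps of level greater than $n$ in $W_n$ have
total length at most $2aDr_{n+1}$. After any steered ring of level $n$, one
coordinate is within $2r_{n+1}$ of $r_n\Z$. Applying this to the last such ring
proves (a).

For (b), consider the distances of the $d$ coordinates to $r_n\Z$. A steered ring
of level $n$ at most doubles each distance, up to an error $2r_{n+1}$. If its sign
is $+$, it also reduces the largest distance to at most $2r_{n+1}$. Thus, if $l<d$
of the distances are at most $\tau$ before a ring with sign $+$, then $l+1$ of them
are at most $2\tau+2r_{n+1}$ after it. We apply this to the $d$ rings in (R2),
which precede $s$. From the first of them until time $s$ there are at most $D$
doublings, and the errors add up to at most $(2+2a)Dr_{n+1}$. This proves (b).
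\end{proof}

\subsection{A thin set}
For a set $A$, let $A_1$ and $A_2$ be its open neighbourhoods of radius $r_{N+1}$
and $2r_{N+1}$.

\begin{Prop}\label{prop:thin}
If $q$ is large, then for every $N$ there is a closed $\Z^d$-periodic set $A$ with
\[
|A_2\cap[0,1)^d|\le a^{-2N},\qquad
\P(Y_t\notin A)\le3a^{-(1+\eta/2)N}\quad\text{for all }t\ge0 .
\]
\end{Prop}

\begin{proof}
An \emph{$n$-cube} is a cell of the grid $r_n\Z^d$. Call a set $E$
\emph{$(m,k,\theta)$-thin} if, in each $m$-cube, the proportion of $k$-cubes that
meet $E_2$ is at most $\theta$. Suppose that finitely many periodic sets are thin
for disjoint ranges $(m,k]$, where $m\ge1$. Since the grids are nested, the
$2r_{N+1}$-neighbourhood of their intersection has density at most the product of
the numbers $\theta$. We work on the event of Lemma~\ref{lem:clocks}.

\emph{Case 1: $|\cP|\ge\eta N$.} Then $Y_t\in\bigcap_{n\in\cP}G_n$, and $G_n$ is
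$(n,n+1,C/q)$-thin. The neighbourhood of the intersection has density at most
$C^Nq^{-\eta N}$.

\emph{Case 2: $|\cP|<\eta N$.} By (R2), every regular level with $c_n=0$ belongs to
$\cP$. So fewer than $2\eta N$ levels have $c_n=0$, and
\[
\sum_{n\le N}(c_n-1)_+=\sum_{n\le N}c_n-N+\#\{n\le N:c_n=0\}<3\eta N .
\]
Call $n$ \emph{simple} if it is regular and $c_n=1$. At most $6\eta N$ levels are
not simple. For a simple level $n$, the unique ring in $W_n$ of level less than $n$
is called the \emph{owner} of $n$.

For each owner $R$, let $m_R$ be its level and let $k_R$ be the largest level that
it owns. Since $R$ lies in $W_{k_R}$, it owns every simple level in $(m_R,k_R]$. It
follows that these ranges are disjoint and cover all simple levels. No ring of
level less than $k_R$ occurs after $R$ up to time $t$, because $c_{k_R}=1$. Hence
$m_R$ belongs to $\cP$ or is not regular. The numbers $m_R$ are distinct, so there
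are at most $2\eta N$ owners.

Fix an owner $R$, occurring at time $s$. Write $m=m_R$, $k=k_R$ and $g_R=k-m$, and
let $b_R$ be the number of levels in $(m,k)$ that are not simple. Let $Z^R$ be the
intersection of the sets $Z_n$ over the simple levels $n\in(m,k)$. By
Lemma~\ref{lem:steer}(b), $Y_{s-}\in Z^R$. By (R3) at level $k$,
$|Y_t-Y_s|\le Dr_k$. Therefore
\[
Y_t\in E^R:=Z^R+\supp\pi_m+\overline{B_{Dr_k}} .
\]

In each $n$-cube, $Z_n$ meets at most $C$ of the $(n+1)$-cubes. So in each
$m$-cube, $Z^R$ meets at most $C^{g_R}q^{d(1+b_R)}$ of the $k$-cubes. The support
of $\pi_m$ lies within distance $r_k$ of $q$ spheres of radius at most $r_m$. It
can thus be covered by $Cq^{1+(d-1)g_R}$ balls of radius $r_k$. Consequently $E^R$
is $(m,k,\theta_R)$-thin with
\[
\theta_R=C^{g_R}q^{d+1+db_R-g_R}.
\]
We have $(1-6\eta)N\le\sum g_R\le N$ and $\sum b_R\le6\eta N$. Hence the
neighbourhood of $\bigcap_RE^R$ has density at most
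\[
C^Nq^{\,2(d+1)\eta N+6d\eta N-(1-6\eta)N}=C^Nq^{-N/2}.
\]

The intersection in Case~1 is determined by $\cP$. The one in Case~2 is determined
by the set of simple levels and the sets $\{m_R\}$ and $\{k_R\}$. Let $A$ be the
union of the intersections over all data of these two kinds that obey the bounds
above. There are at most $2^N+8^N$ of them, and $A$ does not depend on $t$. The
density of $A_2$ is at most $C^Nq^{-\eta N}$. Since $C$ does not depend on $q$, this
is at most $a^{-2N}$ for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Choose $\rho\in(0,\frac12)$, independent of $N$, such that with probability at least
$0.99$ some free ring in $(0,1]$ causes a jump longer than $2\rho$. Let
$\delta\in(0,1)$, and let $z$ be uniformly distributed in $B_{\delta\rho}$ and
independent of $Y$.

In a time interval of length $a^{-N-1}$, the expected number of rings of level at
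most $N$ is at most $4/a\le\frac14$. The expected total length of the other jumps is
at most $2\eps r_{N+1}$. So, from any starting point, $Y$ moves by less than
$r_{N+1}$ during this interval with probability at least $\frac12$. We apply this at
the first time $t\ge0$ at which $Y_t\notin A_1$, respectively
$Y_t+z\in\overline{A_1}$. The strong Markov property and
Proposition~\ref{prop:thin} give
\begin{align*}
\P(\exists\,t\in[0,1]:Y_t\notin A_1)
&\le2a^{N+1}\int_0^2\P(Y_t\notin A)\,dt\le12a^{1-\eta N/2},\\
\P(\exists\,t\in[0,1]:Y_t+z\in\overline{A_1})
&\le2a^{N+1}\int_0^2\P(Y_t+z\in A_2)\,dt\le\frac{4a^{1-N}}{|B_{\delta\rho}|}.
\end{align*}
Both bounds tend to zero as $N\to\infty$. For large $N$ we can therefore fix
$z\in B_{\delta\rho}$ and a value $x_0$ of $Y_0$ with the following property. With
probability at least $0.99$, we have $Y_t\in A_1$ and $Y_t+z\notin A_1$ for all
$t\in[0,1]$.

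Define $K(x,\cdot)=K^0(x,\cdot)$ for $x\in A_1$ and $K(x,\cdot)=K^0(x-z,\cdot)$
otherwise. Build the associated process $X$ from the same clocks and one more clock,
of rate at most $3\eps$, for the jumps governed by $\eps\nu'$. With probability at
least $0.98$, the process started at $x_0$ equals $Y$ on $[0,1]$ and the process
started at $x_0+z$ equals $Y+z$ on $[0,1]$. With probability at least $0.97$, both
of them also leave $B=B_\rho(x_0)$ by time $1$. Hence the function
\[
u(x)=\P_x(X_{\tau_B}\in A_1)\quad(x\in B),\qquad u=\one_{A_1}\quad\text{on }B^c,
\]
satisfies $u(x_0)\ge0.97$ and $u(x_0+z)\le0.03$. It is harmonic in $B$ by the strong
Markov property. Undoing the dilation, we obtain the assertion for the given
$\delta$, with $r=q^{-N}\rho$.

To obtain one kernel for all $\delta$, translate the example for $\delta=1/k$,
$k\ge2$, so that its ball is centred at $3ke_1$. Use the corresponding kernel on each
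of these balls, and $\eps\nu$ elsewhere. The process is then the L\'evy process with
L\'evy measure $\eps\nu$, with further jumps added at a locally bounded rate. It
does not explode, because $K\le\kappa\nu$ and $\nu$ has a finite first moment. Each
of the functions $u$ depends only on the kernel inside its own ball, so it remains
harmonic.
\end{proof}

\begin{Rem}\label{rem:d1}
For $d=1$, estimate \eqref{eq:main} fails without monotonicity already for constant
coefficients. Let $\nu$ be the sum over $n\ge1$ of the uniform distributions on
$\{2^{-n}-2^{-n^2-1}\le|h|\le2^{-n}\}$. Then $H(2^{-n})\asymp n$. For
$u(x)=\cos(2\pi2^Nx)$ we have
\[
|\cL u|\le C\sum_{n\le N}(1\wedge4^{N-n^2})+C\sum_{n>N}4^{N-n}\le C\sqrt N .
\]
With $r=2^{-\lceil\sqrt N\rceil}$, $x=0$ and $y=2^{-N-1}$, \eqref{eq:main} would
give $2\le CN^{-\gamma/2}$ for all large $N$.
\end{Rem}

\appendix
\section{Regular variation and examples}\label{sec:app}

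Let $K$ be as in \cite{KM13}, see \eqref{eq:KMass}. The function $s^{-d}\ell(s)$
varies regularly at zero with a negative index. It is therefore asymptotically equal
to a nonincreasing function \cite[Theorem~1.5.3]{BGT87}. Let $j$ be this function on
$(0,R_0)$ and zero elsewhere. Given $\kappa'>\kappa$, condition \eqref{eq:K} holds
with $\kappa'$ and $K_1=K_0R_0^{-2}$, provided that $R_0$ is small.

Since $\alpha<2$, Karamata's theorem \cite[Section~1.5]{BGT87} gives
$V(r)\asymp\ell(r)\le CL(r)$ near zero. Hence $H\asymp L$ on $(0,\frac12]$, and
Theorem~\ref{thm:main} implies \eqref{eq:KM}. If $\alpha=0$ and $L(0+)=\infty$, then
$\ell/L\to0$ \cite[Proposition~1.5.9a]{BGT87}. In this case
Theorem~\ref{thm:sharp} yields \eqref{eq:KM} for every $\gamma<2/(1+\kappa^2)$,
because $\kappa'$ may be taken arbitrarily close to $\kappa$.

Table~\ref{tab} lists some examples. No.~1 has order two and violates the scaling
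condition of \cite{KM17}. For Nos.~3--5 the exponent $\gamma_*$ is attained and cannot
be improved. In No.~6, the positive sequences $(a_n)$ and $(s_n)$ are subject only to
$s_n\le1$ and $\sum a_ns_n^2<\infty$. If $(s_n)$ is sufficiently lacunary, then $j$
need not be doubling, and $V/H$ can oscillate between $0$ and $1$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\caption{Examples with $j(s)=s^{-d}\ell(s)$ near zero, where $0<\alpha<2$ and
$p>-1$.}\label{tab}
\begin{tabular}{cccc}
\toprule
No. & $\ell(s)$ & size of $H(r)$ & exponent in \eqref{eq:main}\\
\midrule
1 & $s^{-2}\ln(2/s)^{-2}$ & $r^{-2}\ln(2/r)^{-1}$ & $\gamma(d,\kappa)$\\
2 & $s^{-\alpha}$ & $r^{-\alpha}$ & $\gamma(d,\kappa)$\\
3 & $\ln(2/s)^{p}$ & $\ln(2/r)^{p+1}$ & $2/(1+\kappa^2)$\\
4 & $1$ & $\ln(2/r)$ & $2/(1+\kappa^2)$\\
5 & $\ln(2/s)^{-1}$ & $\ln\ln(4/r)$ & $2/(1+\kappa^2)$\\
6 & $\sum_na_n(s/s_n)^d\one_{\{s<s_n\}}$ & $\sum_na_n(1\wedge s_n^2/r^2)$
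  & $\gamma(d,\kappa)$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
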